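# A short proof that smDGs classify causal structures with latent confounding and selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carey, Ansanelli, Wolfe and Evans proved that two DAGs with latent and selected vertices are indistinguishable by Observe&Do experiments if and only if they have the same selected-marginalized directed graph (smDG). We give a short, self-contained proof. One formula describes all the data that a DAG can produce in terms of its smDG, and three simple tests recover the smDG from that formula. The same argument shows that one DAG can reproduce all the data of another exactly when its smDG contains the other's.

## 1. Introduction

**Previous results.** Evans [2] introduced mDAGs to represent DAGs with latent variables. Ansanelli, Wolfe and Spekkens [3] showed that, without selection, mDAGs characterize equivalence and dominance under Observe&Do experiments. Carey, Ansanelli, Wolfe and Evans [1, Theorem 6.1] extended the equivalence theorem to DAGs with selection, with smDGs in place of mDAGs.

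Theirs is the only proof I know. One direction uses eight graph-rewriting rules, each shown to preserve the model by proving two inclusions [1, Section 4 and Appendix B]. The other uses four separation lemmas [1, Appendix D], one of which invokes the common-ancestor theorem of Steudel and Ay [4].

**What is new.** We replace the eight invariance proofs by a single normal form for the model (Proposition 2). The normal form separates the probability of being selected from the law of the selected sample. Edges, confounding and selection can then be tested independently, in a few lines each. There are no canonical DAGs, no separate cases for self-loops or singleton faces, and no appeal to a common-ancestor theorem. We use no result of [1] or [3]. We also obtain a closed formula for the projection and a characterization of dominance, neither of which is stated in [1].

**Borrowed ideas.** Expressing latent variables through their noises is Evans's exogenization [2]. Grouping the noises that selection couples appears in [1] and [5]. Guessing a value and selecting on a correct guess is used in [1], and is the classical post-selected teleportation of [6]. The copied-bit and common-coin tests are versions of those in [1, 3]. We analyse the common coin by a standard resampling argument.

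We use two standard facts.

* **Randomization** [7, Lemma 3.22]. Every Markov kernel $\nu(\cdot\mid z)$ into a standard Borel space is the law of $\gamma(z,R)$, for a measurable $\gamma$ and $R$ uniform on $[0,1]$.
* **Carathéodory's theorem** (see [8, Appendix A]). The mean of a bounded random vector in $\mathbb R^n$ is a finite convex combination of its values.

## 2. Definitions and statement

### The model

Let $D$ be a finite DAG whose vertices are partitioned into visible vertices $V$, latent (marginalized) vertices $M$, and selected vertices $S$. All spaces are standard Borel and all maps are Borel. Fix visible state spaces $\mathcal X_v$, each with at least two points.

For readability, Sections 2–4 take the $\mathcal X_v$ to be finite and selection to be ordinary conditioning on an event. Section 5 removes both restrictions. Latent state spaces are arbitrary throughout.

Each vertex has a Markov kernel given its parents, which is deterministic if the vertex is visible. In an Observe&Do experiment, an input $x\in\mathcal X_V$ is drawn from a chosen distribution $Q$. The children of a visible vertex $v$ receive $x_v$, and the value $Y_v$ that $v$ computes from its own parents is recorded. (In [1] these are $X_{v^\sharp}$ and $X_{v^\flat}$.) A run is kept only if $X_s=0$ for every $s\in S$.

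Define the *response kernel* $K$ and its *weight* $w$ by
$$K_x(F)=P_x(Y\in F,\ X_S=0),\qquad w(x)=K_x(\mathcal X_V).$$
The resulting *data* are the pairs
$$\left(Q,\ \frac{Q(dx)\,K_x(dy)}{\int w\,dQ}\right)\qquad\text{for all }Q\text{ with }0<\int w\,dQ<\infty.$$
The model $\mathcal C(D)$ is the set of all data obtainable from $D$ [1, Definitions 3.5 and 3.6]. We disregard $K\equiv0$, which gives no data at all. (Otherwise even an isolated selected vertex could change the model.)

Proportional response kernels give the same data. Conversely, $Q=\delta_x$ reveals whether $w(x)>0$, and if so reveals $K_x/w(x)$. For two such inputs, $Q=\frac12(\delta_x+\delta_{x'})$ reveals $w(x)/w(x')$. So the data determine $K$ exactly up to a positive constant. **We therefore identify $\mathcal C(D)$ with the set of positive multiples of the nonzero response kernels of $D$.**

### The projection

An *smDG* on $V$ is a triple $G=(E,\mathcal L,\mathcal S)$. Here $E\subseteq V\times V$, with loops and cycles allowed, and $\mathcal L,\mathcal S$ are families of subsets of $V$ that contain $\emptyset$ and are closed under taking subsets. Put $\mathrm{pa}_G(b)=\{a:(a,b)\in E\}$, and write $G\subseteq G'$ for inclusion of all three components.

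For $u\in V\cup M$ and $z\in V\cup S$, write $u\leadsto z$ if $D$ has a directed path of positive length from $u$ to $z$ whose interior vertices are all latent. Form an undirected graph on $M\cup S$ by joining $m\in M$ to $s\in S$ whenever $m\leadsto s$. Call its connected components *blocks*. The inputs and outputs of a block $C$ are
$$I_C=\{a\in V: a\leadsto s\text{ for some }s\in C\cap S\},$$
$$O_C=\{b\in V: m\leadsto b\text{ for some }m\in C\cap M\}.$$

The *selected-latent projection* $\mathfrak p(D)$ is the smDG given by
$$\begin{aligned}
E&=\{(a,b)\in V\times V:a\leadsto b\}\ \cup\ \bigcup_C\,(I_C\times O_C),\\
\mathcal L&=\{\emptyset\}\cup\{B:B\subseteq O_C\text{ for some }C\},\\
\mathcal S&=\{\emptyset\}\cup\{A:A\subseteq I_C\text{ for some }C\}.
\end{aligned}\tag{1}$$
In [1] the projection is defined as the output of an algorithm. The Appendix checks, by a purely graphical argument, that this output is (1).

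**Theorem 1.** *For DAGs $D,D'$ with the same visible vertices,*
$$\mathcal C(D)\subseteq\mathcal C(D')\iff\mathfrak p(D)\subseteq\mathfrak p(D').$$
*In particular, $\mathcal C(D)=\mathcal C(D')$ if and only if $\mathfrak p(D)=\mathfrak p(D')$.*

The second statement is the main theorem of [1].

## 3. The normal form

For an smDG $G=(E,\mathcal L,\mathcal S)$, let $\mathcal N(G)$ be the set of nonzero kernels of the form
$$K_x=\Big(\prod_i\phi_i(x_{A_i})\Big)\cdot\mathrm{Law}(Y),\qquad
Y_v=f_v\big(x_{\mathrm{pa}_G(v)},\,(R_j)_{j:\,v\in B_j}\big).\tag{2}$$
There are finitely many *factors* $\phi_i\ge0$, on sets $A_i\in\mathcal S$, and finitely many independent random *sources* $R_j$, attached to sets $B_j\in\mathcal L$. The laws of the sources do not depend on $x$. Since $\emptyset\in\mathcal S$, the set $\mathcal N(G)$ is closed under positive multiples.

**Proposition 2.** $\mathcal C(D)=\mathcal N(\mathfrak p(D))$.

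*Proof.* Let $G=\mathfrak p(D)$. Give each latent vertex $m$ an independent noise $U_m$. Say that $z\in V\cup S$ *sees* $x_a$ if $a\leadsto z$, and *sees* $U_m$ if $m\leadsto z$. The response kernels of $D$ are exactly the kernels
$$K_x(F)=\mathbb E\Big[\mathbf 1_F(Y)\prod_{s\in S}\ell_s\Big],\tag{3}$$
where $Y_v$ is any function of what $v$ sees, and $\ell_s\in[0,1]$ is any function of what $s$ sees.

Indeed, given a model on $D$, let $\ell_s=P(X_s=0\mid\text{parents})$. On kept runs every selected parent equals $0$, so replace it by that constant. By randomization, write each latent variable as a function of its parents and its noise. Substituting recursively gives (3). Conversely, any kernel (3) is realized by letting each latent variable record its noise together with the values received from its visible and latent parents.

**Step 1: $\mathcal C(D)\subseteq\mathcal N(G)$.** Let $U_C$ collect the noises in block $C$, and let $\mu_C$ be its law. The product $\ell_C=\prod_{s\in C\cap S}\ell_s$ depends only on $x_{I_C}$ and $U_C$. Define
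$$\phi_C(x_{I_C})=\int\ell_C(x_{I_C},u)\,\mu_C(du),\qquad
\nu_C(du\mid x_{I_C})=\frac{\ell_C(x_{I_C},u)\,\mu_C(du)}{\phi_C(x_{I_C})},$$
taking $\nu_C$ to be any fixed law where $\phi_C=0$.

The $U_C$ are independent. So (3) says that $K_x$ is $\prod_C\phi_C(x_{I_C})$ times the law of $Y$ when the $U_C$ are drawn independently from $\nu_C(\cdot\mid x_{I_C})$. By randomization, realize these draws as
$$U_C=\gamma_C(x_{I_C},R_C)$$
with independent uniform $R_C$.

A visible vertex $v$ sees part of $U_C$ only if $v\in O_C$, and in that case $I_C\subseteq\mathrm{pa}_G(v)$. The inputs that $v$ sees directly also belong to its parents in $G$. Hence $K$ has the form (2), with factors on the sets $I_C$ and sources attached to the sets $O_C$.

**Step 2: $\mathcal N(G)\subseteq\mathcal C(D)$.** Take $K$ as in (2). Discard factors and sources on empty sets, and rescale so that every $\phi_i\le1$. This changes $K$ only by a positive constant.

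As in [8], we may assume that every source has finite range. The finite table $(K_x(\{y\}))_{x,y}$ is the mean of the tables obtained by freezing the value of one source. By Carathéodory's theorem, that source can be replaced by a finitely supported one. Do this for each source in turn.

Assign each factor $\phi_i$ to a block with $A_i\subseteq I_C$. Assign each source $R_j$ to a block with $B_j\subseteq O_C$, and make it a component of the noise of one latent vertex there. Start with all $\ell_s=1$.

We now spread information through each block $C$. Let $t$ be an input $x_a$ with $a\in I_C$, or a source assigned to $C$. A *copy* of $t$ is either $t$ itself or one of the guesses introduced below. A latent vertex *knows* $t$ if its noise contains a copy, and a selected vertex *knows* $t$ if it sees a copy. Repeat the following step as long as possible.

> Choose $m\leadsto s$ in $C$ such that $s$ sees a copy $t'$ of $t$ but $m$ does not know $t$. Append to $U_m$ a fresh independent guess $g$, uniform on the range of $t$, and multiply $\ell_s$ by the check $\mathbf 1\{g=t'\}$.

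Initially some vertex of $C$ knows $t$. Along a link $m\leadsto s$, knowledge passes from $m$ to $s$ automatically, and from $s$ to $m$ by this step. Since $C$ is connected, in the end every vertex of $C$ knows $t$. Do this for all $C$ and $t$.

For each factor $\phi_i$, choose a selected vertex $s$ in its block and multiply $\ell_s$ by $\phi_i$, evaluated on copies that $s$ sees. Let $Y_v$ be $f_v$, evaluated on copies that $v$ sees. This is possible because, by (1), each argument of $f_v$ is either seen by $v$ directly or known throughout a block $C$ with $v\in O_C$.

For fixed inputs and source values, all checks pass exactly when all guesses are correct. This has probability $c>0$, the product of the reciprocals of the range sizes, which depends on neither the inputs nor the sources. So (3) equals $cK$. ∎

Step 2 uses only finite latent variables. The proposition therefore also holds if all variables are required to be finite.

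## 4. Proof of Theorem 1

By Proposition 2, it suffices to show that
$$\mathcal N(G)\subseteq\mathcal N(G')\iff G\subseteq G'$$
for smDGs $G=(E,\mathcal L,\mathcal S)$ and $G'=(E',\mathcal L',\mathcal S')$. The implication from right to left is immediate from (2).

Suppose $\mathcal N(G)\subseteq\mathcal N(G')$. Label two points of each $\mathcal X_v$ as $0$ and $1$, and put $\bar x_a=\mathbf 1\{x_a=1\}$. Each test below is a kernel in $\mathcal N(G)$, in which unmentioned outputs are constant. It must also have a representation (2) over $G'$. That representation has the same weight $w$, and the same law of $Y$ wherever $w>0$. We examine it only at inputs in $\{0,1\}^V$.

**Edges.** Let $(a,b)\in E$, possibly with $a=b$. Take $w=1$ and $Y_b=\bar x_a$. Over $G'$, the law of $Y_b$ depends only on $x_{\mathrm{pa}_{G'}(b)}$. Hence $(a,b)\in E'$.

**Selection.** Let $\emptyset\ne A\in\mathcal S$. Take $w(x)=1-\prod_{a\in A}\bar x_a$. Over $G'$, some factor $\phi_i$, on a set $A_i\in\mathcal S'$, vanishes at the all-ones input. If there were an $a\in A\setminus A_i$, changing $x_a$ to $0$ would leave this factor zero while making $w=1$. Hence $A\subseteq A_i$, and so $A\in\mathcal S'$.

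**Confounding.** Let $\emptyset\neq B\in\mathcal L$. Take $w=1$, and let all $Y_b$ with $b\in B$ equal one fair coin. Fix $x$, and let $R_1,\dots,R_k$ be the sources of the representation over $G'$. Replace them one at a time by independent copies. After $j$ replacements the sources still have their original joint law, so the outputs on $B$ almost surely have a common value $\xi_j$, which is a fair coin.

Suppose $B\notin\mathcal L'$. Then for each $j$ there is some $b\in B\setminus B_j$. The $j$th replacement leaves $Y_b$ unchanged, so $\xi_{j-1}=\xi_j$ almost surely. Thus $\xi_0=\xi_k$ almost surely. But $\xi_0$ and $\xi_k$ are independent fair coins, a contradiction. Hence $B\in\mathcal L'$.

Therefore $G\subseteq G'$. ∎

## 5. General state spaces and restricted interventions

The theorem of [1] is also asserted for continuous variables and for full-support interventions. The same proof covers both.

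### General state spaces

Let the $\mathcal X_v$ be arbitrary standard Borel spaces. In this setting [1] allows selection through densities, and conditioning on null events such as $g=t'$ by regular conditional probabilities [1, Appendix A]. These are determined only almost everywhere, so a version must be fixed before evaluating at $0$. The choice is left implicit in [1]. We use the usual limit over shrinking neighbourhoods.

Precisely, in (3) let the noises take values in compact metric spaces, such as $[0,1]$, and allow $\ell_s\in[0,\infty)$. Each $s$ may also impose an exact constraint $h_s=0$. Here $h_s$ is a real vector that is a function of what $s$ sees and of a private noise, which we count among the noises of its block. For $T\subseteq S$, let $d_T$ be the dimension of $h_T=(h_s)_{s\in T}$, and put
$$\mu_x^T=\lim_{\varepsilon\downarrow0}\ (2\varepsilon)^{-d_T}\,P_x\big(U\in\cdot\,,\ \|h_T\|_\infty\le\varepsilon\big).\tag{4}$$
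This is the density of $h_T$ at $0$ times the conditional law of the noises given $h_T=0$. Without exact constraints it is just the law of $U$.

The expectation in (3) now means integration against $\mu^S_x$. We admit the models for which conditioning is defined, meaning that the weak limits (4) exist as finite measures and that $w(x)<\infty$ for all $x$. Only two points in the proof need checking.

*Independence of blocks in Step 1.* Let $\mu_{C,x}$ be the $U_C$-marginal of $\mu_x^{C\cap S}$. It depends only on $x_{I_C}$, and does so measurably, being a limit of kernels. For $T=S$, each approximating measure in (4) is the product of the corresponding measures for the blocks. Finite products commute with weak limits, so
$$\mu_x^S=\bigotimes_C\mu_{C,x}.$$
Step 1 now applies with $\mu_{C,x}$ in place of $\mu_C$. If some $\phi_C$ is infinite at $x$, then another factor vanishes there, because $w(x)<\infty$. We may therefore reset infinite values to $0$.

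*Guessing in Step 2.* Omit the rescaling and the reduction to finite sources. Identify the range of each input and source with a Borel subset of the circle $\mathbb R/\mathbb Z$, and extend $\phi_i$ and $f_v$ by constants. Draw the guesses uniformly on the circle. Implement each check by making $g-t'\in(-\frac12,\frac12]$ a coordinate of $h_s$.

Since each guess is fresh, these differences are independent, uniform, and independent of the sources. For fixed $x$, the vector $U$ is a continuous function of the sources and the differences. So every limit (4) exists, and is the law obtained by setting the differences in $h_T$ to zero. For $T=S$, the sources keep their law and all guesses are correct. The construction thus yields $K$, with $c=1$.

Neither Section 4 nor the identification of data with kernels used finiteness. Hence Theorem 1 holds in this setting.

### Full-support interventions

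Theorem 1 remains true for any class of interventions containing a product distribution $\lambda=\bigotimes_v\lambda_v$ in which no $\lambda_v$ is a point mass. This includes the full-support interventions of [1].

Inclusion of kernels still implies inclusion of data. For the converse, run the tests of Section 4 with $\bar x_a=\mathbf 1\{x_a\in H_a\}$, where $0<\lambda_a(H_a)<1$. If a kernel over $G'$ gives the same data at $Q=\lambda$ as a test kernel, then after rescaling the two agree for $\lambda$-almost every $x$.

For each $a$, independently draw an input "$1$" from $\lambda_a$ conditioned on $H_a$, and an input "$0$" from $\lambda_a$ conditioned on its complement. Each corner of the resulting cube has a law absolutely continuous with respect to $\lambda$. So almost surely the two kernels agree at all $2^{|V|}$ corners, which is all that Section 4 uses.

## Appendix. Formula (1) is the projection of [1]

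Definition 5.3 of [1] applies eight rewriting rules in turn and then reads an smDG off the resulting DAG. The edges are the visible pairs $(a,b)$ with $a\to b$ or $a\to s\leftarrow m\to b$, where $s$ is selected and $m$ is latent. The family $\mathcal L$ is generated by the sets of visible children of latent vertices, and $\mathcal S$ by the sets of visible parents of selected vertices. We follow the rules in order.

1. `Term` deletes the edges out of selected vertices. For each latent $m$, `Exog` replaces the edges into $m$ by edges from its parents to its children. Neither changes $\leadsto$, and afterwards the edges are exactly the pairs $u\leadsto z$.

2. `MergeM` merges latent vertices with a common selected child, and `MergeS` merges selected vertices with a common latent parent. By connectivity, they reduce each block $C$ to at most one latent vertex, with visible children $O_C$, and at most one selected vertex, with visible parents $I_C$. These two are adjacent if both exist. Reading off the smDG at this stage gives (1).

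3. `SplitM->S` replaces an edge $m\to s$ by a new path $a\to s_{ab}\leftarrow m_{ab}\to b$ for each $a\to s\leftarrow m\to b$. `ToSpecial` replaces $a\to b$ by such a path when $a$ has a selected child and $b$ has a latent parent. In both cases the same edges are read off, and $\{a\}\in\mathcal S$ and $\{b\}\in\mathcal L$ already held. The smDG is unchanged.

4. `RmvRedM` deletes a latent vertex whose children are all children of another latent vertex. `RmvRedS` deletes a selected vertex whose parents are all parents of another selected vertex. The remaining vertex supplies every edge and set that the deleted one supplied. The smDG is again unchanged.

So the algorithm outputs (1). ∎

## References

[1] R. Carey, M. M. Ansanelli, E. Wolfe and R. J. Evans. Distinguishability of causal structures under latent confounding and selection. arXiv:2509.20433, 2025.

[2] R. J. Evans. Graphs for margins of Bayesian networks. *Scandinavian Journal of Statistics* 43 (2016), 625–648.

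[3] M. M. Ansanelli, E. Wolfe and R. W. Spekkens. Everything that can be learned about a causal structure with latent variables by observational and interventional probing schemes. arXiv:2407.01686, 2024.

[4] B. Steudel and N. Ay. Information-theoretic inference of common ancestors. *Entropy* 17 (2015), 2304–2327.

[5] L. Chen, O. Zoeter and J. M. Mooij. Foundations of structural causal models with latent selection. arXiv:2401.06925, 2024.

[6] C. Ferradini, V. Gitton and V. Vilasini. Cyclic functional causal models beyond unique solvability with a graph separation theorem. arXiv:2502.04171, 2025.

[7] O. Kallenberg. *Foundations of Modern Probability*, 2nd edition. Springer, 2002.

[8] D. Rosset, N. Gisin and E. Wolfe. Universal bound on the cardinality of local hidden variables in networks. *Quantum Information and Computation* 18 (2018), 910–926. arXiv:1709.00707.
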